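\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\per}{\mathcal{P}}

\title{Periods of integer tilings:\\ a simpler proof and a stronger upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T(D)$ be the largest least period of a tiling of $\Z$ by translates of a set of diameter at most $D$. Kolountzakis proved that $\T(D)\gg D^2$ and $\log\T(D)\ll\sqrt D\log D\sqrt{\log\log D}$. We give short, self-contained proofs of both bounds. They use no roots of unity, no cyclotomic polynomials, and no estimates for primes or for Euler's function. The same argument gives $\log \T(D)\ll_\varepsilon D^{\varepsilon}$ for every $\varepsilon>0$, which improves Bir\'o's bound $D^{1/3+\varepsilon}$.
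\end{abstract}

\section{Introduction}

For $A,B\subseteq\Z$, write $A\oplus B=\Z$ if every integer is uniquely of the form $a+b$ with $a\in A$ and $b\in B$. A \emph{period} of $B$ is an integer $t>0$ with $B+t=B$, and $\per(B)$ is the least period. Let $\T(D)$ be the maximum of $\per(B)$ over all tilings $A\oplus B=\Z$ with $A\subseteq\{0,\dots,D\}$. The main theorem of Kolountzakis \cite{Kol} is that, for absolute constants $c_1,c_2,c_3>0$,
\begin{equation}\label{eq:K}
c_1D^2\le \T(D)\le c_2\exp\bigl(c_3\sqrt D\,\log D\,\sqrt{\log\log D}\bigr).
\end{equation}
(The upper bound is read for $D\ge3$, where its right side is defined.) We prove the following, which contains \eqref{eq:K} on taking $\varepsilon=1/2$.

\begin{theorem}\label{thm}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $D\ge1$,
\[
(D/50)^2\le \T(D)\le \exp(C_\varepsilon D^{\varepsilon}).
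\]
\end{theorem}

\paragraph{Previous results.}
Newman \cite{New} showed by the pigeonhole principle that every tiling by a finite set is periodic, with $\T(D)\le 2^D$. Ruzsa \cite{Ruz} proved $\log\T(D)\ll\sqrt{D\log D}$. To our knowledge the best previous bounds are
\[
\exp\Bigl(\frac{(\log D)^2}{4\log\log D}\Bigr)\le \T(D)\le\exp\bigl(D^{1/3+\varepsilon}\bigr).
\]
The lower bound is due to Steinberger \cite{Ste} and holds for infinitely many $D$. The upper bound is due to Bir\'o \cite{Biro} and holds for $D\ge D_0(\varepsilon)$.

More is known under extra hypotheses. Greenfeld and Tao \cite{GT} bound the period by a polynomial in $D$ when $|A|$ is fixed. {\L}aba and Zakharov \cite{LZ} bound it by $\exp(c(\log D)^2/\log\log D)$ when $\per(B)$ has the same prime factors as $|A|$. Hu, Wang, Wang and Zhu \cite{HWWZ} determine all possible periods when $|A|$ is a prime power.

\paragraph{What is new in the upper bound.}
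The simplest earlier proof we know is the cyclotomic argument of Granville \cite[Lemma 2.1]{KL}, Kolountzakis and Ruzsa, as presented in the survey \cite[\S3.2]{KM}. It first invokes Newman's theorem to pass to a finite cyclic group. It then turns both tiling and periodicity into divisibility by cyclotomic polynomials, which uses their irreducibility. Finally it counts degrees, using $\varphi(n)\gg n/\log\log n$.

Our proof uses none of these steps. We write down a product $L$ of $|A|$ and a few elements of $A$, and check directly that $B+L=B$. The only facts assumed are unique factorization, the sum of a geometric series, and the congruence $(X+Y)^p\equiv X^p+Y^p\pmod p$. (That congruence is already one step in the usual proof that cyclotomic polynomials are irreducible.) Periodicity itself comes out of the proof.

The new step is Lemma~\ref{lem:period}: one element of $A$ can stand in for all the elements that contain the primes dividing $|A|$ to the same powers. The idea of obtaining an explicit period from dilations of the tile is due to Greenfeld and Tao \cite{GT}, who use an averaging and limiting argument. Sorting differences by their divisibility goes back to Sands \cite{Sands} and is also used in \cite{HWWZ}. The fact that $|A|$ has few prime factors is also exploited in \cite{LZ}.

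\paragraph{What is new in the lower bound.}
We keep Kolountzakis's idea of sliding a row of tiles in one layer and a column in another, and we simplify its execution. His proof chooses two large primes, builds a tiling of $\Z_{3p}\times\Z_{5q}\times\Z_2$, excludes its periods case by case, and transfers it to $\Z$ by a suitable isomorphism. We use an explicit six-element subset of $\Z$ and read the bound off two arithmetic progressions. We do not improve Steinberger's lower bound.

\section{The upper bound}

Let $A\oplus B=\Z$ with $A\subseteq\{0,\dots,D\}$. After translating $A$ we may assume $0\in A$. Put $k=|A|\le D+1$, and write $rA=\{ra:a\in A\}$. The letter $p$ always denotes a prime.

The first lemma is Tijdeman's dilation theorem \cite{Tij}. We prove it in full by the known congruence method; compare \cite[Lemma 3.1]{CM} and \cite[Lemma 3.1]{GT}.

\begin{lemma}\label{lem:dil}
If $r\ge1$ is coprime to $k$, then $rA\oplus B=\Z$.
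\end{lemma}

\begin{proof}
Dilation preserves $|A|$, so it suffices to treat a prime $r=p\nmid k$. Let $x$ be the shift $(xf)(n)=f(n-1)$ on functions $f:\Z\to\Z$, and let $A(x)=\sum_{a\in A}x^a$. We know that $A(x)\mathbf 1_B$ is the constant function $1$. We must show the same for the nonnegative function $g=A(x^p)\mathbf 1_B$. Both $A(x)$ and $A(x^p)$ multiply constant functions by $k$. Hence
\[
g\equiv A(x)^p\,\mathbf 1_B=k^{p-1}\not\equiv0\pmod p
\qquad\text{and}\qquad
A(x)g=A(x^p)A(x)\mathbf 1_B=k .
\]
The first relation gives $g\ge1$ everywhere. The second says that, for each $n$, the $k$ numbers $g(n-a)$, $a\in A$, add up to $k$. So $g=1$.
\end{proof}

Factor each positive integer as $n=\kappa(n)\rho(n)$, where every prime factor of $\kappa(n)$ divides $k$ and $\rho(n)$ is coprime to $k$. Let $S\subseteq A\setminus\{0\}$ contain exactly one element for each value that $\kappa$ takes on $A\setminus\{0\}$.

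\begin{lemma}\label{lem:period}
The number $L=k\prod_{s\in S}s$ is a period of $B$.
\end{lemma}

\begin{proof}
The number $Q=\prod_{s\in S}\rho(s)$ is coprime to $k$, so $QA\oplus B=\Z$. Given $b\in B$ and a choice of sign, we can therefore write
\[
b\pm L=Qa+b',\qquad a\in A,\ b'\in B .
\]
Suppose that $a\ne0$, and take $s\in S$ with $\kappa(s)=\kappa(a)$. Then
\[
b-b'=rs,\qquad\text{where}\quad r=\frac{Q}{\rho(s)}\,\rho(a)\mp\frac Ls .
\]
The first term of $r$ is an integer coprime to $k$, and the second is a multiple of $k$. Thus $r$ is coprime to $k$, and $r\neq0$ because $k\ge2$. Now $b$ and $b'$ are at distance $|r|s$, as are the points $0$ and $|r|s$ of $|r|A$. So the translates of $|r|A$ by the distinct points $b$ and $b'$ overlap, contrary to Lemma~\ref{lem:dil}.

Hence $a=0$, that is, $b\pm L\in B$. This holds for both signs, so $B+L=B$.
\end{proof}

It remains to bound $|S|$, which we do by Rankin's trick. Let $\delta>0$. The numbers $\kappa(s)$, $s\in S$, are distinct and at most $D$. Summing over all positive integers $d$ whose prime factors divide $k$, we get
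\begin{equation}\label{eq:count}
|S|\le\sum_d\Bigl(\frac Dd\Bigr)^{\delta}
=D^\delta\prod_{p\mid k}\frac{p^\delta}{p^\delta-1}
\le K_\delta\,(Dk)^\delta .
\end{equation}
Here $K_\delta$ is the product of $(p^\delta-1)^{-1}$ over the finitely many primes with $p^\delta<2$. By Lemma~\ref{lem:period} we have $\per(B)\le kD^{|S|}$, so
\[
\log\per(B)\le\log(D+1)+K_\delta\,(D+1)^{2\delta}\log D .
\]
Taking $\delta=\varepsilon/3$ proves the upper bound in Theorem~\ref{thm}. \qed

\section{The lower bound}

For an integer $n\ge0$ put
\[
u=4(3n+1),\qquad v=6(2n+1),\qquad A=\{0,u,2u\}+\{0,v\}.
\]
Since $u\equiv4$ and $v\equiv6\pmod{12}$, the six elements of $A$ represent the six even residues modulo $12$. So $A\oplus B_0=\Z$, where $B_0=\{0,1\}+12\Z$.

The set $B_0$ contains the disjoint progressions $U=3u\Z$ and $V=1+2v\Z$. The tiles placed along them cover
\[
A+U=\{0,v\}+u\Z\qquad\text{and}\qquad A+V=1+\{0,u,2u\}+v\Z .
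\]
These two sets are invariant under translation by $u$ and by $v$, respectively. Hence replacing $U$ by $U+u$ and $V$ by $V+v$ in $B_0$ gives another tiling $A\oplus B=\Z$.

The elements of $B$ congruent to $4$ modulo $12$ are exactly those of $U+u$. The elements congruent to $7$ are exactly those of $V+v$. If $t$ is a period of $B$, then translation by $12t$ preserves $B$ and every residue class modulo $12$, so it preserves both progressions. Thus $3u$ and $2v$ divide $12t$. In other words, $3n+1$ and $2n+1$ divide $t$. These numbers are coprime, since $3(2n+1)-2(3n+1)=1$. Therefore
\[
\per(B)\ge(3n+1)(2n+1)\ge(n+1)^2 .
\]

For $D\ge14$, take the largest $n$ with $\max A=36n+14\le D$. Then $D<36n+50\le50(n+1)$, so $\T(D)\ge(D/50)^2$. For $D<14$ the bound follows from $\T(D)\ge1$. This completes the proof of Theorem~\ref{thm}, and hence of \eqref{eq:K}. \qed

\section{A quantitative supplement}

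This section is not needed for Theorem~\ref{thm}. Letting $\delta$ depend on $D$ in \eqref{eq:count} gives an explicit rate.

\begin{theorem}
As $D\to\infty$, we have $\log\T(D)\le D^{(\log4+o(1))/\log\log D}$.
\end{theorem}

\begin{proof}
Put $y=\log D$, $\delta=\log2/\log y$ and $z=y/(\log y)^2$. By \eqref{eq:count},
\[
|S|\le 2^{y/\log y}\prod_{p\mid k}(1-p^{-\delta})^{-1}.
\]
Each prime $p\le z$ contributes a factor of at most $(1-2^{-\delta})^{-1}=O(\log y)$. Together these primes contribute at most $\exp(O(z\log\log y))=2^{o(y/\log y)}$.

At most $\log(D+1)/\log z=(1+o(1))\,y/\log y$ primes $p>z$ divide $k$. Each contributes at most $(1-z^{-\delta})^{-1}=2+o(1)$.

Hence $|S|\le4^{(1+o(1))y/\log y}$, uniformly in $A$. Finally, $\log\per(B)\le(|S|+1)\log(D+1)$, and the logarithmic factor is absorbed into the $o(1)$.
\end{proof}

\end{document}
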